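\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The Half-$\Theta_6$-Graph is Optimal for Angle-Monotone Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path has width $\gamma$ if the directions of its edges fit in an angle of $\gamma$. In the half-$\Theta_6$-graph, any two vertices are joined by a path of width at most $120^\circ$, and this accounts for its spanning ratio of $2$. Bonichon et al.\ (GD 2016) asked for the smallest width that plane graphs can achieve on every point set. We prove that the answer is exactly $120^\circ$. The lower bound persists if each edge may be crossed $o(n)$ times, and it also holds almost surely on a Poisson point process.

When crossings are unrestricted, $90^\circ$ is the smallest width attainable with a subquadratic number of edges. We attain it with $6n\ln n$ edges, where the best previous bound was $O(n^2\log\log n/\log n)$. Our paths have at most two edges, and $n\log n$ is the optimal order for such paths. In particular, every planar point set has an increasing-chord graph of near-linear size. On a Poisson point process, the optimal expected degree for a width $\gamma\le90^\circ$ is $\Theta(1/\gamma)$, and the paths can be found by memoryless online routing.
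\end{abstract}

\section{Introduction}

A \emph{geometric graph} has points of the plane as vertices and straight segments as edges. It is \emph{plane} if no two edges cross. Its \emph{spanning ratio} is the least $\delta$ such that any two vertices $s,t$ are joined by a path of length at most $\delta\|st\|$. The \emph{routing ratio} of an online algorithm is defined in the same way, using the paths that the algorithm finds.

Bounds on these ratios often come from a stronger fact, namely that all edges of the route point in roughly the same direction. The \emph{width} of a path is the length of a shortest arc of the unit circle containing the directions of its edges, oriented from source to target. A graph \emph{has width at most $\gamma$} if every pair of vertices is joined by a path of width at most $\gamma$. For $\gamma<\pi$, such paths and graphs are called \emph{angle-monotone}, and the spanning ratio is at most $1/\cos(\gamma/2)$.

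Our starting point is the analysis of routing in the half-$\Theta_6$-graph by Bose, De Carufel and Devillers~\cite{BDD}. They split a route into forward and side phases, bound each phase through the directions of its edges, and compute the expected cost on random points. The directions used by their positive routes span an angle of $2\pi/3$. This raises two questions. Could some other plane graph offer narrower routes? And how many edges do narrower routes cost, in the worst case and on random points?

\subsection{Contribution}

Our first contribution is that no plane construction improves on the half-$\Theta_6$-graph. If $3$ divides $n$, every plane graph on the regular $n$-gon has width at least $2\pi/3-4\pi/n$. This closes the gap left open in~\cite{BBCKLV}. If each edge may be crossed $k$ times, the bound becomes $2\pi/3-(6k+4)\pi/n$.

Our second contribution is a graph of width at most $\pi/2$ with at most $6n\ln n$ edges on any set of $n$ points. It comes with a two-hop routing rule. Every width below $\pi/2$ requires $\Omega(n^2)$ edges, and every fixed width above $\pi/2$ is known to require only $O(n)$. So the number of edges is now known for every fixed width, up to a logarithmic factor at the single value $\pi/2$.

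We also answer both questions on a Poisson point process. The barrier of $2\pi/3$ for plane graphs remains, but the barrier of $\pi/2$ disappears. The results are collected in Theorems~\ref{t:plane} and~\ref{t:size}.

\subsection{The Poisson Point Process}

Let $X$ be a Poisson point process of intensity $\lambda$ in the plane. A region of area $A$ contains $\lambda A$ points of $X$ on average and is empty with probability $e^{-\lambda A}$. Disjoint regions are independent. For a graph defined from $X$ by a translation-invariant rule, the \emph{expected degree} is the expected degree of the origin $o$ in the graph built on $X\cup\{o\}$. We compute it with the Slivnyak--Mecke formula~\cite[Corollary~3.2.3]{SW}.

\subsection{The Online Routing Model}

A \emph{memoryless} algorithm chooses the next vertex from the positions of the current vertex, of its neighbours and of the target. This is the model of Section~\ref{s:prob}. In Section~\ref{s:hub}, each vertex also has a label in $\{1,\dots,n\}$ and knows the labels of its neighbours. In both cases the message carries only the position of the target. Our lower bounds concern the existence of paths, so they hold in every routing model.

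\subsection{The Half-$\Theta_6$-Graph}

Split the plane around each point into six cones of angle $\pi/3$, oriented so that no two points span a line parallel to a cone boundary. In every second cone, join the apex to the point whose projection on the bisector is closest. The result is the half-$\Theta_6$-graph. It coincides with Chew's triangular-distance Delaunay graph~\cite{Chew,BGHI}, and its optimal routing ratio was determined in~\cite{BFRV}. We use the following result.

\begin{theorem}[Bonichon et al.~\cite{BBCKLV}]\label{t:known}
The half-$\Theta_6$-graph of a finite point set is plane and has width at most $2\pi/3$.
\end{theorem}

The same authors showed that plane graphs sometimes need width $(1+\frac1{63})\frac\pi2$, which is about $91.4^\circ$, and asked for the true value. The lower bound was revisited by Bakhshesh and Farshi~\cite{BF}. To our knowledge, no matching bound was known.

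\subsection{Graphs of Width $\pi/2$}

A path has \emph{increasing chords} if $\|bc\|\le\|ad\|$ for any points $a,b,c,d$ that lie on it in this order. A traveller on such a path never moves away from any later point of the path. Graphs in which every pair is joined by such a path were introduced by Alamdari et al.~\cite{ACGLP}. Every graph of width at most $\pi/2$ has this property.

Dehkordi, Frati and Gudmundsson~\cite{DFG} obtained plane graphs of width $\pi/2$ by adding $O(n)$ Steiner points. Without Steiner points, they built increasing-chord graphs with $O(n\log n)$ edges for points in convex position, and asked for sparse graphs on arbitrary point sets. Lubiw and Mondal~\cite{LM} achieved width $\pi/2$ with $O(n^2\log\log n/\log n)$ edges, which is the best previous bound that we know. They also achieved width $\pi/2+\alpha$ with $O(n/\alpha)$ edges, for $0<\alpha<\pi/4$.

\section{Two Basic Facts on Paths and Disks}

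\begin{lemma}\label{l:path}
Consider a path from $s$ to $t$ of width $\gamma<\pi$.
\begin{enumerate}
\item[(a)] Every interior vertex $r$ satisfies $\angle srt\ge\pi-\gamma$.
\item[(b)] The path has length at most $\|st\|/\cos(\gamma/2)$.
\item[(c)] If $\gamma\le\pi/2$, the path has increasing chords.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge vectors lie in a convex wedge of angle $\gamma$, and so does the vector from any point of the path to a later one. Applying this to $r-s$ and $t-r$ gives (a). Projecting the edges on the bisector of the wedge gives (b). For (c), the vectors $b-a$, $c-b$ and $d-c$ have pairwise nonnegative inner products, so their sum is at least as long as $c-b$.
\end{proof}

For a finite set $R$, let $D(R)$ be the graph that joins $p$ and $q$ when some closed disk meets $R$ exactly in $\{p,q\}$. This is the Delaunay graph. We recall the standard bound on its size, which needs no general position assumption.

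\begin{lemma}\label{l:del}
The graph $D(R)$ has at most $3|R|$ edges.
\end{lemma}

\begin{proof}
An edge lies inside its disk, so it contains no third point of $R$. Let $pq$ and $p'q'$ be edges with four distinct endpoints. Write their disks as $\{f\le0\}$ and $\{f'\le0\}$, where $f$ and $f'$ have the form $\|x-c\|^2-\rho^2$. The function $f-f'$ is affine. It is negative at $p$ and $q$ and positive at $p'$ and $q'$, so the two segments are disjoint. Hence $D(R)$ is plane, and Euler's formula applies.
\end{proof}

\section{Routing in Graphs with Few Crossings}

Let $n=3m$ and let $Q_n$ be the vertex set of the regular $n$-gon inscribed in the unit circle. Regular polygons are the usual test case for plane spanners; see for instance~\cite{DG}. We name the vertices by integers modulo $n$, so that vertex $a$ has polar angle $2\pi a/n$. For $a<b<a+n$, the edge from $a$ to $b$ has direction
\begin{equation}\label{e:dir}
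\frac{\pi(a+b)}n+\frac\pi2 .
\end{equation}

We look at the $n$ pairs $(s,s+m)$. A narrow path for such a pair must begin or end with a long edge. We then show that too few vertices can have long edges.

\subsection{Routes along One Third of the Circle}

\begin{lemma}\label{l:third}
Consider a path on $Q_n$ from $s$ to $s+m$ of width less than $2\pi/3$. There are integers $1\le x,y\le m$ such that its first edge goes from $s$ to $s+x$ and its last edge goes from $s+m-y$ to $s+m$. Its width is at least
\[
\frac{2\pi}3-\frac{(x+y)\pi}n .
\]
\end{lemma}

\begin{proof}
A vertex outside the arc $[s,s+m]$ sees the segment from $s$ to $s+m$ under an angle of exactly $\pi/3$. By Lemma~\ref{l:path}(a), it is not on the path. So the first and last edges have the stated form. By~\eqref{e:dir}, their directions differ by $\pi(2m-x-y)/n$, which lies in $[0,2\pi/3)$. The width is at least this difference.
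\end{proof}

\subsection{Counting Long Edges}

Fix an integer $k\ge0$ and a graph $G$ on $Q_n$ in which every edge is crossed by at most $k$ others. Put $\ell=3(k+1)$. An edge $\{a,a+j\}$ of $G$ is \emph{long} if $\ell\le j\le m$. Its \emph{tail} is $a$, its \emph{head} is $a+j$, and its \emph{span} is the arc $[a,a+j]$. These notions are well defined because $m<n/2$.

Let $T$ be the set of tails of long edges and $H$ the set of their heads. A vertex outside $T\cup H$ is \emph{idle}.

\begin{lemma}\label{l:idle}
The span of a long edge contains at least $2(k+1)$ idle vertices in its interior.
\end{lemma}

\begin{proof}
Among the long edges whose span is contained in the given one, choose an edge $e$ with shortest span. At least $\ell-1$ vertices are interior to the span of $e$. If one of them is incident to a long edge $e'$, then the other endpoint of $e'$ is outside the span of $e$, by minimality. So $e'$ crosses $e$. Different interior vertices give different edges $e'$, so at most $k$ of them are not idle. This leaves at least $\ell-1-k=2(k+1)$ idle vertices.
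\end{proof}

\begin{lemma}\label{l:count}
We have $|T|+|H|<n$.
\end{lemma}

\begin{proof}
We may assume that a long edge exists. Let $r=|T\cap H|$ and let $I$ be the number of idle vertices. Since $|T|+|H|=n-I+r$, we must show that $I>r$.

Put $q=\lfloor r/(k+1)\rfloor$. If $q\le1$, then Lemma~\ref{l:idle} gives $I\ge2(k+1)>r$.

Suppose that $q\ge2$. List $T\cap H$ as $v_0<\dots<v_{r-1}<v_r=v_0+n$. The $q$ arcs
\[
J_h=[v_{h(k+1)},\,v_{(h+1)(k+1)}],\qquad 0\le h<q,
\]
have disjoint interiors. We claim that each of them contains the span of a long edge.

Suppose that $J_h$ does not, and let $v$ be its first vertex. As $v\in T$, there is a long edge $e=\{v,v+x\}$ with tail $v$, and its head lies beyond the end of $J_h$. So the other $k+1$ vertices of $J_h\cap T\cap H$ are interior to the span of $e$.

Each of these vertices $w$ is the head of a long edge $\{w-y,w\}$. The span of this edge is not contained in $J_h$, so $v-m<w-y<v$. Since $x\le m$ and $n=3m$, the vertex $w-y$ is outside the span of $e$. Thus $e$ is crossed by $k+1$ distinct edges, a contradiction. This proves the claim.

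By Lemma~\ref{l:idle}, we get $I\ge2q(k+1)\ge(q+1)(k+1)>r$.
\end{proof}

\begin{lemma}\label{l:polygon}
Let $3$ divide $n$. In any graph on $Q_n$ with at most $k$ crossings per edge, there are two vertices such that every path between them has width at least
\[
\frac{2\pi}3-\frac{(6k+4)\pi}n .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:count}, there is a vertex $s$ with $s\notin T$ and $s+m\notin H$. Consider a path from $s$ to $s+m$ of width less than $2\pi/3$, and let $x,y$ be as in Lemma~\ref{l:third}. Neither the first nor the last edge is long, so $x+y\le2(\ell-1)=6k+4$. Lemma~\ref{l:third} gives the bound.
\end{proof}

For example, every plane graph on the regular $360$-gon has width at least $118^\circ$.

\subsection{The Obstruction is Local}

\begin{lemma}\label{l:local}
For every $\gamma<2\pi/3$ and every $k$, there are an integer $N$ and a real $\eta>0$ with the following property. Let $S$ be a point set whose intersection with the disk of radius $4$ about the origin consists of $N$ points, one within distance $\eta$ of each vertex of $Q_N$. Then in any graph on $S$ with at most $k$ crossings per edge, two of these $N$ points are joined by no path of width at most $\gamma$.
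\end{lemma}

\begin{proof}
Choose a multiple $N$ of $3$ with $(6k+4)\pi/N<2\pi/3-\gamma$. By Lemma~\ref{l:polygon}, every graph on $Q_N$ with at most $k$ crossings per edge has a pair all of whose paths have width greater than $\gamma$.

There are finitely many graphs and simple paths on $N$ vertices. The width of a path depends continuously on its vertices, and a small perturbation of $Q_N$ does not change which segments cross. So the same conclusion holds for every $\eta$-perturbation of $Q_N$, for some $\eta<1/3$.

It remains to exclude the other points of $S$. By Lemma~\ref{l:path}(b), a path of width at most $\gamma$ between two of the $N$ points has length less than $2(2+2\eta)$. Each of its vertices is therefore within distance $2+2\eta$ of an endpoint, and hence within distance $3+3\eta<4$ of the origin. So the path stays in the subgraph induced by the $N$ points.
\end{proof}

\section{Routing with Width $\pi/2$}\label{s:hub}

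Let $S$ be any set of $n$ points, ordered as $p_1,\dots,p_n$. The \emph{hub graph} of this order joins $p_i$ to $p_j$, for $i<j$, if some closed disk contains both points and none of $p_1,\dots,p_{i-1}$. The label of $p_i$ is $i$.

Distinguishing one point in every disk is the idea behind conflict-free colourings~\cite{ELRS}. The count in Lemma~\ref{l:hubsize} is the conflict count of Clarkson and Shor~\cite{CS}. The new observation is that these two classical tools give paths of width $\pi/2$.

\subsection{Two-Hop Routing}

The rule at a vertex $u$ with target $t$ is as follows.
\begin{enumerate}
\item[] \textbf{Case 1.} If $t$ is a neighbour of $u$, move to $t$.
\item[] \textbf{Case 2.} Otherwise, move to the neighbour of smallest label in the closed disk with diameter $ut$.
\end{enumerate}

\begin{lemma}\label{l:hubroute}
For every order and every pair $s,t$, this rule follows a path with at most two edges and width at most $\pi/2$. Its routing ratio is at most $\sqrt2$.
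\end{lemma}

\begin{proof}
Let $r$ be the point of smallest label in the closed disk with diameter $st$. This disk certifies that $r$ is adjacent to every other point of $S$ that it contains.

If $s$ and $t$ are adjacent, Case~1 applies. Otherwise $r\notin\{s,t\}$, and the rule follows the path $s,r,t$. Since $r$ is in the disk, we have $\angle srt\ge\pi/2$. So the two edge directions differ by at most $\pi/2$. The ratio follows from Lemma~\ref{l:path}(b).
\end{proof}

\subsection{Number of Edges}

\begin{lemma}\label{l:hubsize}
For a uniformly random order, the expected number of edges of the hub graph is at most $6n\ln n$.
\end{lemma}

\begin{proof}
Fix $i<j$ and let $R=\{p_1,\dots,p_i,p_j\}$. The pair $p_ip_j$ is an edge of the hub graph exactly when it is an edge of $D(R)$. Conditioned on the set $R$, this pair is uniformly distributed among the $\binom{i+1}2$ pairs of $R$. By Lemma~\ref{l:del}, it is an edge with probability at most $3(i+1)/\binom{i+1}2=6/i$. The expected number of edges is therefore at most
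\[
\sum_{i=1}^n(n-i)\frac6i=6n\Bigl(\sum_{i=1}^n\frac1i-1\Bigr)\le6n\ln n.\qedhere
\]
\end{proof}

The next lemma shows that the width cannot be reduced, and that two hops require the logarithm. Both arguments are standard; the second is the one used for two-step range queries~\cite{AS}.

\begin{lemma}\label{l:lower}
\begin{enumerate}
\item[(a)] For $\gamma<\pi/2$, some sets of $n$ points require $\Omega(n^2)$ edges for width at most $\gamma$.
\item[(b)] For $\gamma<\pi$, some sets of $n$ points require $\Omega(n\log n)$ edges if every pair must be joined by a path with at most two edges and width at most $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), place half of the points on each of two vertical sides of a $1\times\varepsilon$ rectangle, where the vertical sides have length $\varepsilon$. If $s$ and $t$ are on different sides, then $\angle srt$ tends to $\pi/2$ as $\varepsilon\to0$, for every third point $r$. For small $\varepsilon$, Lemma~\ref{l:path}(a) forces the edge $st$.

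For (b), take collinear points, so that all admissible paths are monotone. Let $f(n)$ be the least number of edges needed, and split the points into a left half and a right half. A two-hop path from $s$ on the left to $t$ on the right uses an edge between the halves that is incident to $s$ or to $t$. So in one of the halves, every point is incident to such an edge. Paths between points of the same half stay in that half. Hence
\[
f(n)\ge f(\lfloor n/2\rfloor)+f(\lceil n/2\rceil)+\lfloor n/2\rfloor,
\]
which gives $f(n)=\Omega(n\log n)$.
\end{proof}

\section{Probabilistic Analysis}\label{s:prob}

We now take the Poisson point process $X$ as the vertex set. The statements on width in this section concern all pairs of vertices simultaneously.

\subsection{Graphs with Few Crossings}

\begin{lemma}\label{l:poissonplane}
Almost surely, no graph on $X$ with a bounded number of crossings per edge has width at most $\gamma$ for any $\gamma<2\pi/3$.
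\end{lemma}

\begin{proof}
Fix $k$ and a rational $\gamma<2\pi/3$. In a given disk of radius $4$, the process forms a translate of the configuration of Lemma~\ref{l:local} with positive probability. These events are independent for disjoint disks, so almost surely one of them occurs. Intersect over the countably many choices of $k$ and $\gamma$.
\end{proof}

\subsection{Routing with Arbitrarily Small Width}

Fix $0<\gamma\le\pi/2$, and put $K=\lceil6\pi/\gamma\rceil$ and $\theta=2\pi/K$. As in a Yao graph~\cite{Yao}, split the plane around each point $u$ into cones $C_0^u,\dots,C_{K-1}^u$ of angle $\theta$, numbered counterclockwise modulo $K$. Almost surely, every cone is nonempty, there are no ties in distance, and no two points are aligned with a cone boundary or bisector.

Let $r_i(u)$ be the distance from $u$ to the closest point of $X$ in $C_i^u$. For each $i$, the point $u$ \emph{selects} this closest point. It also selects every point of $X\cap C_i^u$ within distance $4\max(r_{i-1}(u),r_{i+1}(u))$. The \emph{steering graph} joins each point to the points it selects.

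At a vertex $u$ with target $t\in C_i^u$, we route as follows.
\begin{enumerate}
\item[] \textbf{Case 1.} If $t$ is a neighbour of $u$, move to $t$.
\item[] \textbf{Case 2.} Otherwise, move to the closest neighbour in $C_{i+1}^u$ if $t$ is counterclockwise from the bisector of $C_i^u$, and to the closest neighbour in $C_{i-1}^u$ if it is not.
\end{enumerate}

\begin{lemma}\label{l:steer}
Almost surely, this memoryless rule joins every pair of points of $X$ by a path of width at most $\gamma$. The steering graph has expected degree at most $50K$.
\end{lemma}

\begin{proof}
We first show that a step from $u$ to $v$ in Case~2 keeps the target in the cone of index $i$. Measure directions from the bisector of $C_i^u$. By symmetry, we may assume that $t-u$ has direction $\psi\in(0,\theta/2)$. Then $v$ is the closest point of $X$ in $C_{i+1}^u$, and $\omega=\angle tuv$ is less than $3\theta/2$. Since $u$ did not select $t$, we have $\|uv\|<\|ut\|/4$. The angle $\xi=\angle utv$ therefore satisfies
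\[
\xi\le\tan\xi=\frac{\|uv\|\sin\omega}{\|ut\|-\|uv\|\cos\omega}<\frac{\frac14\cdot\frac{3\theta}2}{\frac34}=\frac\theta2 .
\]
The direction of $t-v$ is $\psi-\xi\in(-\theta/2,\theta/2)$, so $t\in C_i^v$.

Consequently, every edge of the route points into one of the cones of index $i-1$, $i$ or $i+1$. The width is thus at most $3\theta\le\gamma$. Each step makes progress along the bisector. All visited vertices lie in the bounded intersection of a wedge of angle $3\theta$ at the source and the opposite cone at $t$. This region contains finitely many points of $X$, so the route reaches $t$.

For the degree, the variables $E_i=\lambda\theta\,r_i(o)^2/2$ are independent exponentials of mean $1$. The process in $C_i^o$ is independent of $E_{i-1}$ and $E_{i+1}$. So the expected number of points that $o$ selects in $C_i^o$ is at most
\[
1+16\,\mathbb E[\max(E_{i-1},E_{i+1})]=1+16\cdot\tfrac32=25 .
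\]
By the Slivnyak--Mecke formula and translation invariance, the expected number of points that select $o$ equals the expected number that $o$ selects. The expected degree is therefore at most $50K$.
\end{proof}

\begin{lemma}\label{l:forced}
For $0<\gamma\le\pi/2$, all graphs on $X$ of width at most $\gamma$ contain a common subgraph of expected degree at least $3/\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:path}(a), the edge $st$ is forced whenever the lens $\{r:\angle srt\ge\pi-\gamma\}$ contains no other point of $X$. This lens has area $a\|st\|^2$, where $a=(2\gamma-\sin2\gamma)/(4\sin^2\gamma)$. By the Slivnyak--Mecke formula, the graph of forced edges has expected degree
\[
\int_0^\infty2\pi\lambda\rho\,e^{-\lambda a\rho^2}\,d\rho=\frac{4\pi\sin^2\gamma}{2\gamma-\sin2\gamma}\ge\frac{12}{\pi\gamma}>\frac3\gamma .
\]
Here we used $\sin\gamma\ge2\gamma/\pi$ and $2\gamma-\sin2\gamma\le4\gamma^3/3$.
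\end{proof}

\section{Wrap Up}

\begin{theorem}\label{t:plane}
Every finite planar point set has a plane graph of width at most $\gamma$ if and only if $\gamma\ge2\pi/3$. Moreover, the following hold for each fixed $\gamma<2\pi/3$.
\begin{enumerate}
\item[(a)] If $3$ divides $n$, every graph of width at most $\gamma$ on the regular $n$-gon has an edge that is crossed $\Omega(n)$ times.
\item[(b)] For some sets of $n$ points, a plane graph that joins all pairs of these points by paths of width at most $\gamma$ needs $\Omega(n)$ Steiner points.
\item[(c)] Almost surely, a Poisson point process has no plane graph of width at most $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{t:known}. Necessity and (a) follow from Lemma~\ref{l:polygon}, and (c) follows from Lemma~\ref{l:poissonplane}.

For (b), take $N$ from Lemma~\ref{l:local} with $k=0$. Place $\lfloor n/N\rfloor$ translates of $Q_N$ at the centres of disjoint disks of radius $4$, and put the remaining points outside these disks. By Lemma~\ref{l:local}, each disk must contain a Steiner point.
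\end{proof}

Part (b) shows that the linear number of Steiner points used in~\cite{DFG} has the optimal order.

\begin{theorem}\label{t:size}
Every set of $n$ points in the plane has a graph with at most $6n\ln n$ edges in which any two vertices are joined by a path with at most two edges and width at most $\pi/2$. This graph is an increasing-chord graph. For fixed $\gamma$, the worst-case number of edges needed for width at most $\gamma$ is as follows.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Width & Number of edges\\
\hline
$\gamma<\pi/2$ & $\Theta(n^2)$\\
$\gamma=\pi/2$ & $O(n\log n)$\\
$\gamma=\pi/2$, at most two hops & $\Theta(n\log n)$\\
$\pi/2<\gamma<\pi$ & $\Theta(n)$, by~\cite{LM}\\
\hline
\end{tabular}
\end{center}
On a Poisson point process, the optimal expected degree for width at most $\gamma$ is $\Theta(1/\gamma)$, uniformly for $0<\gamma\le\pi/2$. It is attained by a graph on which a memoryless algorithm has routing ratio at most $1/\cos(\gamma/2)$ for every pair.
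\end{theorem}

\begin{proof}
By Lemma~\ref{l:hubsize}, some order gives a hub graph with at most $6n\ln n$ edges. Lemma~\ref{l:hubroute} provides the paths, and Lemma~\ref{l:path}(c) shows that they have increasing chords. The lower bounds in the first and third rows are Lemma~\ref{l:lower}. The statement on the Poisson point process combines Lemmas~\ref{l:steer}, \ref{l:forced} and~\ref{l:path}(b).
\end{proof}

\begin{remark}
Theorem~\ref{t:plane} is a statement about width. Plane graphs with spanning ratio below $2$ do exist~\cite{Xia}, and the theorem shows that no uniform bound on width can certify such a ratio through Lemma~\ref{l:path}(b).

We leave two questions unresolved. The first is whether $O(n)$ edges suffice for width exactly $\pi/2$ when the number of hops is unrestricted. The second is whether every point set has a plane increasing-chord graph~\cite{ACGLP,DFG}. Paths with increasing chords can be wider than $2\pi/3$, so our lower bound does not apply to them.
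\end{remark}

\begin{thebibliography}{99}
\bibitem{ACGLP} S.~Alamdari, T.~M. Chan, E.~Grant, A.~Lubiw and V.~Pathak. Self-approaching graphs. In \emph{Graph Drawing}, 2012.
\bibitem{AS} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.
\bibitem{BF} D.~Bakhshesh and M.~Farshi. On the plane angle-monotone graphs. \emph{Computational Geometry}, 2022.
\bibitem{BBCKLV} N.~Bonichon, P.~Bose, P.~Carmi, I.~Kostitsyna, A.~Lubiw and S.~Verdonschot. Gabriel triangulations and angle-monotone graphs: local routing and recognition. In \emph{Graph Drawing and Network Visualization}, 2016.
\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse and D.~Ilcinkas. Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces. In \emph{WG}, 2010.
\bibitem{BDD} P.~Bose, J.-L. De~Carufel and O.~Devillers. Expected complexity of routing in $\Theta_6$ and half-$\Theta_6$ graphs. arXiv:1910.14289, 2019.
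\bibitem{BFRV} P.~Bose, R.~Fagerberg, A.~van Renssen and S.~Verdonschot. Optimal local routing on Delaunay triangulations defined by empty equilateral triangles. \emph{SIAM Journal on Computing}, 44(6), 2015.
\bibitem{Chew} L.~P. Chew. There are planar graphs almost as good as the complete graph. \emph{Journal of Computer and System Sciences}, 39(2), 1989.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry}, 4, 1989.
\bibitem{DFG} H.~R. Dehkordi, F.~Frati and J.~Gudmundsson. Increasing-chord graphs on point sets. \emph{Journal of Graph Algorithms and Applications}, 19(2), 2015.
\bibitem{DG} A.~Dumitrescu and A.~Ghosh. Lower bounds on the dilation of plane spanners. \emph{International Journal of Computational Geometry \& Applications}, 26(2), 2016.
\bibitem{ELRS} G.~Even, Z.~Lotker, D.~Ron and S.~Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \emph{SIAM Journal on Computing}, 33(1), 2003.
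\bibitem{LM} A.~Lubiw and D.~Mondal. Construction and local routing for angle-monotone graphs. In \emph{WG}, 2018.
\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{Xia} G.~Xia. The stretch factor of the Delaunay triangulation is less than 1.998. \emph{SIAM Journal on Computing}, 42(4), 2013.
\bibitem{Yao} A.~C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. \emph{SIAM Journal on Computing}, 11(4), 1982.
\end{thebibliography}

\end{document}
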